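\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thr}{Theorem}[section]
\newtheorem{prp}[thr]{Proposition}
\newtheorem{lmm}[thr]{Lemma}
\newtheorem{crl}[thr]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thr]{Definition}
\newtheorem{rmr}[thr]{Remark}
\def\C{\mathbb C}\def\Z{\mathbb Z}\def\N{\mathbb N}\def\R{\mathbb R}
\def\lM{\mathcal M}\def\lO{\mathcal O}\def\bt{\mathbf t}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Rep}{Rep}

\begin{document}
\title[Toric crepant resolutions and symmetric powers]
{Toric non-commutative crepant resolutions and symmetric powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

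\begin{abstract}
Let $A$ be a toric non-commutative crepant resolution of a Gorenstein toric
singularity $X$ of any dimension, for example the algebra of a brane tiling.
We determine the moduli scheme of semisimple $A$-modules for every dimension
vector. It is reduced and seminormal, and its coordinate ring has an explicit
basis. If the singularity is isolated, the scheme is a symmetric power of $X$.
We also treat the McKay quivers of all finite abelian subgroups of $\GL_n(\C)$.
\end{abstract}
\maketitle

\section{Introduction}
The aim of this paper is to describe, as schemes and for all dimension
vectors, the moduli spaces of semisimple representations of the algebras
defined by brane tilings and of their analogues in higher dimensions.

A geometrically consistent brane tiling defines an algebra
$A=\C Q/(\partial W)$. Mozgovoy \cite{Moz} proved that $A$ is a
non-commutative crepant resolution \cite{VdB} of a toric threefold $X$. He also
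computed the fans of the moduli spaces $\lM_\theta(A,\alpha)$ for
$\alpha=(1,\dots,1)$ and generic $\theta$. These spaces are crepant
resolutions of $X$ (see also \cite{IU}).

For any dimension vector $\beta$ and any $\theta$, the space
$\lM_\theta(A,\beta)$ is projective over the affine scheme
$\lM(A,\beta)=\lM_0(A,\beta)$, which parametrizes semisimple modules. In the
gauge theory attached to the tiling, $\lM(A,r\alpha)$ is the mesonic moduli
space of $r$ branes. One expects it to be $\Sym^rX$, with additional branches
when the singularity is not isolated \cite{Ber}. The counting formulas of
\cite{BFHH} rest on this expectation. They count functions, so they depend on
the scheme structure and not only on the set of points.

We will show that $\lM(A,\beta)$ is always reduced and seminormal, and we will
give a basis of its coordinate ring (Theorem \ref{thr:main}). This holds in
every dimension, for any non-commutative crepant resolution
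$A=\End_R(\bigoplus L_i)$ of a Gorenstein toric singularity $X=\Spec R$ with
all $L_i$ of rank one. It follows that the Hilbert series of the schemes
$\lM(A,\beta)$ are given by a single product formula, and that the
normalization of every irreducible component is a product of symmetric powers
of orbit closures of $X$. If $X$ is smooth outside its fixed point, then
$$\lM(A,\beta)\simeq\Sym^rX,\qquad r=\min_i\beta_i .$$
Otherwise $\lM(A,r\alpha)$ is reducible for every $r\ge1$
(Theorem \ref{thr:sym}). Reducedness fails already for non-toric isolated
threefold singularities (Remark \ref{rmr:fail}).

For $X=\C^n$ we have $A=\C[x_1,\dots,x_n]$. The statement is then the
Chevalley restriction theorem for the scheme of commuting matrices, proved by
Gan and Ginzburg \cite{GG} for $n=2$ and by Domokos \cite{Dom} and Vaccarino
\cite{Vac} for all $n$. This is the closest earlier result, and our use of
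trace identities follows the classical argument in that case. What is needed
in addition is a comparison of traces at different vertices of the quiver. It
comes from the fact that every arrow is labelled by a squarefree monomial. For
brane tilings this fact is expressed by the extremal perfect matchings. In
general we deduce it from the Calabi--Yau duality.

Our results concern resolutions that are already given. Constructions of toric
ones can be found in \cite{Boc,HN,SV,Tom}. We do not settle the main open
problem of the subject, the conjecture of Van den Bergh
\cite[Conjecture 3.7]{VdB2} that every Gorenstein toric singularity has a
non-commutative crepant resolution. We also make no claim about
$\lM_\theta(A,\beta)$ for $\theta\ne0$.

In Section \ref{sec:prelim} we introduce toric algebras and list their simple
modules. In Section \ref{sec:nccr} we prove that toric non-commutative crepant
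resolutions are squarefree. Section \ref{sec:moduli} contains the description
of the moduli schemes. In Section \ref{sec:orb} we apply it to brane tilings
and to abelian orbifolds, and we work out an example.

\section{Preliminaries}\label{sec:prelim}

\subsection{Toric algebras}\label{sec:toric}
Let $M\subset\Z^n$ be a subgroup, and put $M^+=M\cap\N^n$ and
$\hat G=\Z^n/M$. We grade $S=\C[x_1,\dots,x_n]$ by $\hat G$, the degree of
$x^u$ being the class of $u$. Then $R=S_0=\C[M^+]$ is a finitely generated
normal domain, and every $S_i$ is a finitely generated $R$-module. We put
$X=\Spec R$.

\begin{dfn}
Let $Q_0\subset\hat G$ be a finite non-empty set. The associated toric algebra
is
$$A=\bigoplus_{i,j\in Q_0}e_jAe_i,\qquad e_jAe_i=S_{j-i},$$
with the multiplication of matrices.
\end{dfn}

Algebras of this kind are studied in \cite{Boc,CQV}. The ring $R$ is embedded
diagonally in the center of $A$. We write $x^u:i\to j$ for the monomial $x^u$
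considered as an element of $e_jAe_i$. Such a monomial is called an arrow if
$u\ne0$ and it is not a product in $A$ of two monomials with nonzero
exponents. The arrows form a finite quiver $Q$ with the set of vertices $Q_0$,
and $A$ is a quotient of $\C Q$.

\begin{dfn}
A toric algebra is called squarefree if $u\in\{0,1\}^n$ for every arrow
$x^u:i\to j$.
\end{dfn}

Our main example is the following. Let $M$ be a lattice of rank $d\ge1$, and
let $\sigma\subset M^\vee_\R$ be a strongly convex rational cone of dimension
$d$ with primitive generators $v_1,\dots,v_n$. We embed $M$ in $\Z^n$ by
$m\mapsto(\langle m,v_k\rangle)_k$. Then $X$ is the affine toric variety of
$\sigma$, and $\hat G$ is its class group. The modules $S_i$ represent the
isomorphism classes of reflexive $R$-modules of rank one, and
$\Hom_R(S_i,S_j)=S_{j-i}$. Hence $A=\End_R(\bigoplus_{i\in Q_0}S_i)$. The ring
$R$ is Gorenstein if and only if $\omega=(1,\dots,1)$ belongs to $M$. In this
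case its graded canonical module is $x^\omega R$ \cite[Section 6.3]{BH}.

\begin{dfn}
In this situation $A$ is called a toric non-commutative crepant resolution of
$X$ if $R$ is Gorenstein, $A$ is a maximal Cohen--Macaulay $R$-module, and $A$
has finite global dimension.
\end{dfn}

\subsection{Moduli schemes and traces}
Let $A$ be a toric algebra and let $\beta\in\N^{Q_0}$. The scheme
$\Rep(A,\beta)$ is the closed subscheme of the space of representations of $Q$
of dimension $\beta$ defined by the matrix entries of all relations of $A$. We
do not pass to the reduced scheme. We define
$$\lO_\beta=\C[\Rep(A,\beta)]^{\GL_\beta},\qquad
\lM(A,\beta)=\Spec\lO_\beta,\qquad \GL_\beta=\prod_i\GL_{\beta_i}(\C).$$
The closed points of $\lM(A,\beta)$ correspond to the isomorphism classes of
semisimple $A$-modules of dimension $\beta$.

For $i\in Q_0$ and $0\ne m\in M^+$, let $t_i(m)\in\lO_\beta$ be the trace of
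$x^m:i\to i$. By a theorem of Le Bruyn and Procesi \cite{LP}, the invariants
of the representations of a quiver are generated by the traces of cycles. The
group $\GL_\beta$ is linearly reductive, so these invariants surject onto
$\lO_\beta$. Therefore the elements $t_i(m)$ generate $\lO_\beta$.

We will use the fundamental trace identity \cite{Pro}. If $Y_0,\dots,Y_b$ are
$b\times b$ matrices over a commutative ring, then
\begin{equation}\label{eq:trace}
\sum_{\pi}\sgn(\pi)\prod_{(j_1\dots j_s)}\tr(Y_{j_1}\cdots Y_{j_s})=0.
\end{equation}
Here $\pi$ runs over the permutations of $\{0,\dots,b\}$, and the product runs
over the cycles of $\pi$, including its fixed points.

\subsection{Faces and types}\label{sec:types}
A face is a subset $F\subset\{1,\dots,n\}$ of the form
$\supp m=\{k\mid m_k\ne0\}$ with $0\ne m\in M^+$. Every face defines a normal
closed subvariety
$$X_F=\Spec\C[M\cap\N^F]\subset X,$$
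on which the monomials with support not contained in $F$ vanish. It is a
quotient of the coordinate subspace $\C^F\subset\C^n$ by a diagonalizable
group, so the map $\C^F\to X_F$ is surjective.

We write $y^m$ for the value of $x^m$ at $y\in X$. Let $O_F\subset X_F$ be the
open set where $y^m\ne0$ for all $m\in M\cap\N^F$, and let $0\in X$ be the
image of the origin. If $m,m'\in M^+$ and $\supp m'\subset\supp m$, then
$km-m'\in M^+$ for large $k$. Hence $y^m\ne0$ implies $y^{m'}\ne0$. It follows
that
$$X=\{0\}\sqcup\bigsqcup_FO_F,\qquad
X_F=\{0\}\sqcup\bigsqcup_{F'\subset F}O_{F'}.$$

For a face $F$ and for $i,j\in Q_0$, we write $i\sim_Fj$ if $j-i$ is the class
of some $u\in\Z^F$. This is an equivalence relation. We may add to $u$ a large
multiple of an element of $M^+$ with support $F$. Thus $i\sim_Fj$ if and only
if there is a monomial $x^u:i\to j$ with $\supp u\subset F$. If $F'\subset F$,
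then every class of $\sim_F$ is a union of classes of $\sim_{F'}$.

\begin{dfn}
A type is a pair $\tau=(F,C)$, where $F$ is a face and $C\subset Q_0$ is an
equivalence class of $\sim_F$. We denote by $\alpha_C\in\N^{Q_0}$ the
characteristic vector of $C$, and we put $\alpha=\alpha_{Q_0}$.
\end{dfn}

\subsection{Simple modules}
For $i\in Q_0$, let $E_i$ be the one-dimensional module at the vertex $i$ on
which all arrows act by zero. For a type $\tau=(F,C)$ and a point $p\in\C^F$,
let $E_\tau(p)$ be the module with a basis $(\varepsilon_i)_{i\in C}$ such
that $x^u:i\to j$ sends $\varepsilon_i$ to $p^u\varepsilon_j$. This is well
defined, because $p^u\ne0$ implies $i\sim_Fj$. If $y\in X_F$ is the image of
$p$, then the trace of $x^m:i\to i$ on $E_\tau(p)$ equals $y^m$ for $i\in C$
and is zero otherwise.

\begin{lmm}\label{lmm:simple}
The finite-dimensional simple $A$-modules are the modules $E_i$ and the
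modules $E_\tau(p)$ with $\tau=(F,C)$ and $p\in(\C^*)^F$. The isomorphism
classes of the latter correspond bijectively to the pairs $(\tau,y)$ with
$y\in O_F$.
\end{lmm}
\begin{proof}
The listed modules are simple, and $(\tau,y)$ can be read off from the traces.
Conversely, let $E$ be simple. Then $R$ acts on $E$ through a point $y\in X$.
Define $F$ by $y\in O_F$, and put $F=\emptyset$ if $y=0$.

The monomials with support not contained in $F$ span a two-sided ideal of $A$.
Each of them has trace zero on $E$: it either joins two different vertices, or
is a cycle and acts by zero. By Burnside's theorem the image of this ideal is
an ideal of $\End_\C(E)$. It does not contain the identity, so it is zero. If
$F=\emptyset$, we obtain $E\simeq E_i$ for some $i$.

Let $F\ne\emptyset$, and choose $p\in\C^F$ over $y$. All coordinates of $p$ in
$F$ are nonzero. For monomials $x^u:i\to j$ and $x^w:j\to i$ supported in $F$,
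the operators $p^{-u}x^u$ and $p^{-w}x^w$ between $e_iE$ and $e_jE$ are
mutually inverse. In particular, the first one depends only on $i$ and $j$.
These operators form a system of matrix units for each class of $\sim_F$. As
$E$ is simple, $E\simeq E_{(F,C)}(p)$ for some class $C$. The point $p$ over
$y$ was arbitrary, so this module depends only on $(F,C)$ and $y$.
\end{proof}

\section{Non-commutative crepant resolutions}\label{sec:nccr}
The first result of this section says that every arrow of a toric
non-commutative crepant resolution lies on a cycle labelled by
$x_1\cdots x_n$. Such cycles are the terms of the superpotential of Craw and
Quintero V\'elez \cite{CQV}. The proof uses the standard self-duality of
minimal resolutions over a Calabi--Yau algebra.

\begin{prp}\label{prp:squarefree}
Every toric non-commutative crepant resolution is squarefree.
\end{prp}
\begin{proof}
We grade $R$ and $A$ by $\Z^n$, the degree of $x^u$ being $u$. Both algebras
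live in degrees from $\N^n$, and the degree zero part of $A$ is $\C^{Q_0}$.
The sum of the diagonal entries is a map $\operatorname{Tr}:A\to R$ satisfying
$\operatorname{Tr}(ab)=\operatorname{Tr}(ba)$. Since
$\Hom_R(S_{j-i},R)=S_{i-j}$, it induces an isomorphism of graded bimodules
$A\simeq\Hom_R(A,R)$. The $R$-module $A$ is maximal Cohen--Macaulay and $R$ is
Gorenstein, so $A\simeq\RHom_R(A,R)$. By adjunction,
$$\Ext^k_A(E_i,A)\simeq\Ext^k_R(E_i,R).$$
The canonical module of $R$ is $x^\omega R$. Hence the right-hand side
vanishes for $k\ne d$. For $k=d$ it is the one-dimensional right module $E_i'$
at the vertex $i$, placed in degree $-\omega$.

Let $P_\bullet$ be the minimal graded projective resolution of $E_i$. It is
finite, and all its terms live in degrees from $\N^n$. The dual complex
$P_\bullet^*=\Hom_A(P_\bullet,A)$ is a bounded minimal complex of projective
modules, and its only cohomology is $E_i'$, in position $d$. By Nakayama's
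lemma its last nonzero term carries cohomology. Therefore $P^*_\bullet$ ends
in position $d$ and is the minimal resolution of $E_i'$.

Thus $P_d^*$ is the module $e_iA$ with its generator in degree $-\omega$. The
arrows with target $i$ minimally generate the graded radical of $e_iA$. So
every arrow $x^u:j\to i$ gives a summand of $P^*_{d-1}$ generated in degree
$u-\omega$. The dual summand of $P_{d-1}$ is generated in degree $\omega-u$.
Hence $\omega-u\in\N^n$, that is, $u\in\{0,1\}^n$.
\end{proof}

\begin{lmm}\label{lmm:smooth}
Let $A$ be a toric non-commutative crepant resolution of $X$, and let $F$ be a
face. Then $\sim_F$ has only one class if and only if $X$ is smooth along
$O_F$.
\end{lmm}
\begin{proof}
Choose $m\in M^+$ with support $F$, and let $U=\Spec R[x^{-m}]$. This is an
affine toric variety with the closed orbit $O_F$, so it is smooth if and only
if $X$ is smooth along $O_F$. Its class group is $\Z^n/(M+\Z^F)$. Thus
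$i\sim_Fj$ means that $S_i$ and $S_j$ become isomorphic on $U$. If $U$ is
smooth, its class group vanishes and there is only one class. Conversely, if
there is only one class, then $A[x^{-m}]$ is a matrix algebra over
$R[x^{-m}]$. It has finite global dimension, so $U$ is smooth.
\end{proof}

Every affine toric variety, Gorenstein or not, has a non-commutative
resolution formed by its conic modules \cite{SV,FMS}. In our notation this is
the toric algebra for which $Q_0$ consists of the classes of the vectors
$\lceil a\rceil$, $a\in M_\R\subset\R^n$. Here we round up each coordinate.

\begin{lmm}\label{lmm:conic}
The algebra of conic modules is squarefree.
\end{lmm}
\begin{proof}
Given $x^u:i\to j$, choose $a,b\in M_\R$ such that $\lceil a\rceil$ represents
$i$ and $\lceil b\rceil=\lceil a\rceil+u$. This is possible because we may
translate $b$ by $M$. For $0\le s\le1$, each coordinate of
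$\lceil(1-s)a+sb\rceil$ is a monotone function of $s$. It is non-decreasing,
as $u\in\N^n$, and its jumps are equal to $1$. The successive values of this
vector represent vertices of $Q$. They factor $x^u$ into squarefree monomials.
\end{proof}

\section{Description of the moduli schemes}\label{sec:moduli}
In this section $A$ is a squarefree toric algebra and $\beta\in\N^{Q_0}$. The
assumption on $A$ is used only in the following lemma.

\begin{lmm}\label{lmm:transport}
Let $0\ne m\in M^+$ and $F=\supp m$. If $i\sim_Fj$, then $t_i(m)=t_j(m)$ in
$\lO_\beta$.
\end{lmm}
\begin{proof}
There is a monomial from $i$ to $j$ supported in $F$. It is a product of
arrows supported in $F$, so we may assume that it is a single arrow
$x^u:i\to j$. We have $u_k\le1\le m_k$ for $k\in F$. Hence $m-u\in\N^n$, and
there is a monomial $x^{m-u}:j\to i$. The two products of these monomials are
$x^m:i\to i$ and $x^m:j\to j$. They have the same trace.
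\end{proof}

\begin{dfn}
A letter is a pair $\xi=(m,C)$, where $0\ne m\in M^+$ and $(\supp m,C)$ is a
type, called the type of $\xi$. We put $t_\xi=t_i(m)$ for any $i\in C$. A word
is a finite multiset $w=\{(m_1,C_1),\dots,(m_l,C_l)\}$ of letters. We put
$$|w|=l,\qquad t_w=\prod_{j=1}^lt_{(m_j,C_j)}\in\lO_\beta.$$
A word, or a sequence of types $\bt=((F_1,C_1),\dots,(F_l,C_l))$, is called
admissible if
$$\alpha_{C_1}+\dots+\alpha_{C_l}\le\beta.$$
The case $l=0$ is allowed.
\end{dfn}

\begin{lmm}\label{lmm:span}
The elements $t_w$, for admissible words $w$, span $\lO_\beta$.
\end{lmm}
\begin{proof}
The elements $t_w$ for all words span $\lO_\beta$. Suppose that $w$ is not
admissible. Then there is a vertex $i$ that is contained in the classes of at
least $b+1$ letters of $w$, where $b=\beta_i$. Let
$(m_0,C_0),\dots,(m_b,C_b)$ be such letters. We apply \eqref{eq:trace} to the
matrices of $x^{m_j}:i\to i$ in the universal representation over
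$\Rep(A,\beta)$.

The identity permutation contributes $t_i(m_0)\cdots t_i(m_b)$. By Lemma
\ref{lmm:transport} this is the product of the corresponding factors of $t_w$.
Every other permutation contributes, up to sign, a product of at most $b$
elements $t_i(m)$, where each $m$ is a non-empty sum of some $m_j$ and is
therefore nonzero. So $t_w$ is a linear combination of elements $t_{w'}$ with
$|w'|<|w|$. We conclude by induction on $|w|$.
\end{proof}

Let $\bt=(\tau_1,\dots,\tau_l)$, $\tau_j=(F_j,C_j)$, be an admissible
sequence. There are only finitely many of them. Adding copies of the modules
$E_i$ to $\bigoplus_jE_{\tau_j}(p_j)$, we obtain a family of representations
of dimension $\beta$ over $\prod_j\C^{F_j}$. Its traces are functions on
$X_\bt=\prod_jX_{F_j}$. As traces generate $\lO_\beta$, we get a morphism
\begin{equation}\label{eq:phi}
\phi_\bt:X_\bt\to\lM(A,\beta),\qquad
\phi_\bt^*\,t_i(m)=\sum_{j:\ i\in C_j}y_j^m.
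\end{equation}
Here $y_j^m=0$ unless $\supp m\subset F_j$. By Lemma \ref{lmm:simple}, every
closed point of $\lM(A,\beta)$ has the form $\phi_\bt(y_1,\dots,y_l)$ with all
$y_j\in O_{F_j}$. The pairs $(\tau_j,y_j)$ are unique up to order.

Let $\tilde\lO_\beta$ be the ring of all complex functions $f$ on the set of
closed points of $\lM(A,\beta)$ such that $f\circ\phi_\bt$ is regular for
every admissible $\bt$. There is a natural homomorphism
$\lO_\beta\to\tilde\lO_\beta$.

The monomials $y_1^{m_1}\cdots y_l^{m_l}$ with $m_j\in M\cap\N^{F_j}$ form a
basis of $\C[X_\bt]$. Let $w=\{(m_j,C_j)\}$ be an admissible word, and let
$\bt$ be the sequence of the types of its letters. For $f\in\tilde\lO_\beta$,
we define $c_w(f)$ to be the coefficient of $\prod_jy_j^{m_j}$ in
$f\circ\phi_\bt$. It does not depend on the order of the letters. For a given
$f$, only finitely many of the numbers $c_w(f)$ are nonzero.

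\begin{lmm}\label{lmm:triangular}
Let $w,w'$ be admissible words with $|w'|\le|w|$. Then $c_w(t_{w'})\ne0$ if
and only if $w'=w$.
\end{lmm}
\begin{proof}
Write $w=\{(m_j,C_j)\}$ and $w'=\{(m'_k,C'_k)\}$, and choose $i_k\in C'_k$.
By \eqref{eq:phi},
$$\phi_\bt^*\,t_{w'}=\prod_k\ \sum_{j:\ i_k\in C_j}y_j^{m'_k}.$$
So $c_w(t_{w'})$ is the number of maps $g$ from the indices $k$ to the indices
$j$ such that
$$i_k\in C_{g(k)}\quad\text{for all }k,\qquad
\sum_{g(k)=j}m'_k=m_j\quad\text{for all }j.$$
All $m_j$ are nonzero, so such a map is surjective. As $|w'|\le|w|$, it is
bijective, and $m'_k=m_{g(k)}$. Then $C'_k$ and $C_{g(k)}$ are classes of the
same equivalence relation. Both contain $i_k$, so they are equal and $w'=w$.
If $w'=w$, the identity map satisfies the conditions.
\end{proof}

\begin{lmm}\label{lmm:detect}
If $f\in\tilde\lO_\beta$ and $c_w(f)=0$ for all admissible words $w$, then
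$f=0$.
\end{lmm}
\begin{proof}
We prove that $f\circ\phi_\bt=0$ by induction on
$h(\bt)=\sum_j\#F_j\cdot\#C_j$. If $\bt$ is empty, then $f\circ\phi_\bt$ is
the constant $c_\emptyset(f)=0$.

In general, let $y\in X_\bt$ be a point with $y_j\notin O_{F_j}$ for some $j$.
If $y_j=0$, we delete $\tau_j$ from $\bt$. Otherwise $y_j\in O_{F'}$ for a
face $F'\subsetneq F_j$. In this case we replace $\tau_j$ by all the types
$(F',C')$ with $C'\subset C_j$, and we assign the point $y_j$ to each of them.
The new sequence is admissible and has a smaller value of $h$. By
\eqref{eq:phi}, the corresponding point of $\lM(A,\beta)$ has not changed.
Hence $f(\phi_\bt(y))=0$.

Restriction of the $j$-th factor to $X_{F'}$ keeps exactly the basis monomials
with $\supp m_j\subset F'$. Restriction to $0$ keeps those with $m_j=0$. All
these restrictions of $f\circ\phi_\bt$ vanish. So $f\circ\phi_\bt$ involves
only monomials with $\supp m_j=F_j$ for every $j$. Their coefficients have the
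form $c_w(f)$ and are zero.
\end{proof}

\begin{thr}\label{thr:main}
Let $A$ be a squarefree toric algebra, for example a toric non-commutative
crepant resolution or an algebra of conic modules. Let $\beta\in\N^{Q_0}$.
Then
\begin{enumerate}
\item The elements $t_w$, for admissible words $w$, form a basis of
$\lO_\beta$.
\item The map $\lO_\beta\to\tilde\lO_\beta$ is an isomorphism.
\item The scheme $\lM(A,\beta)$ is reduced and seminormal.
\end{enumerate}
\end{thr}
\begin{proof}
Let $f=\sum a_wt_w$ be a non-trivial linear combination over admissible words.
Choose $w$ of maximal length with $a_w\ne0$. By Lemma \ref{lmm:triangular},
$c_w(f)=a_wc_w(t_w)\ne0$. So the image of $f$ in $\tilde\lO_\beta$ is nonzero.
Together with Lemma \ref{lmm:span}, this proves (1) and the injectivity
in~(2).

Now let $0\ne f\in\tilde\lO_\beta$. By Lemma \ref{lmm:detect} some $c_w(f)$ is
nonzero. Let $l$ be the maximal length of such a word. By Lemma
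\ref{lmm:triangular}, the function
$$f-\sum_{|w|=l}\frac{c_w(f)}{c_w(t_w)}\,t_w$$
is annihilated by all $c_w$ with $|w|\ge l$. After finitely many such steps we
arrive at a function annihilated by all $c_w$. It is zero by Lemma
\ref{lmm:detect}. This proves (2).

A ring of functions is reduced. The seminormalization of $\lM(A,\beta)$ has
the same closed points as $\lM(A,\beta)$. Every $\phi_\bt$ lifts to it,
because seminormalization is functorial and $X_\bt$ is normal. Hence its
coordinate ring lies between $\lO_\beta$ and $\tilde\lO_\beta$, and (3)
follows from (2).
\end{proof}

The ring $\lO_\beta$ is graded by $M^+$, with $t_i(m)$ in degree $m$. Let
$H_\beta(q)$ be its Hilbert series.

\begin{crl}\label{crl:hilbert}
In the ring of power series in $q_1,\dots,q_n$ and $(z_i)_{i\in Q_0}$, we have
$$\sum_{\beta\in\N^{Q_0}}H_\beta(q)z^\beta
=\prod_{i\in Q_0}\frac1{1-z_i}\ \prod_{(m,C)}\frac1{1-q^mz^{\alpha_C}},$$
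where the last product runs over all letters.
\end{crl}
\begin{proof}
The last product enumerates words according to $\sum m_j$ and
$\sum\alpha_{C_j}$. The first one accounts for the condition
$\sum\alpha_{C_j}\le\beta$.
\end{proof}

\begin{crl}\label{crl:components}
Let $\bt$ be an admissible sequence in which each type $\tau$ occurs
$\nu_\tau$ times. The image $Z_\bt$ of $\phi_\bt$ is closed, and its
normalization is
$$\prod_{\tau=(F,C)}\Sym^{\nu_\tau}X_F.$$
Every irreducible component of $\lM(A,\beta)$ is one of the varieties $Z_\bt$.
\end{crl}
\begin{proof}
For $i\in C_j$, the function $y_j^m$ is a root of the characteristic
polynomial of $x^m:i\to i$. Hence $\phi_\bt$ is finite. It factors through the
above product, which is normal. The induced map is injective on the dense open
set $\prod\Sym^{\nu_\tau}O_F$, so it is birational onto $Z_\bt$. Finally,
the finitely many irreducible varieties $Z_\bt$ cover $\lM(A,\beta)$.
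\end{proof}

Let $r=\min_i\beta_i$. A point of $\C^n$ defines a module of dimension
$\alpha$ by evaluation of monomials. Taking sums of $r$ such modules and of
modules $E_i$, we obtain as in \eqref{eq:phi} a morphism
$$\iota:\Sym^rX\to\lM(A,\beta),\qquad
\iota^*t_i(m)=p_m:=y_1^m+\dots+y_r^m.$$

\begin{prp}\label{prp:iota}
The morphism $\iota$ is a closed embedding. If $\sim_F$ has only one class for
every face $F$, then $\iota$ is an isomorphism for all $\beta$. Otherwise
$\lM(A,r\alpha)$ is reducible for all $r\ge1$, and $\Sym^rX$ is one of its
irreducible components.
\end{prp}
\begin{proof}
The products of at most $r$ power sums $p_m$, $0\ne m\in M^+$, form a basis of
$\C[\Sym^rX]$. Indeed, they are triangular with respect to the basis of
symmetrized monomials. So $\iota^*$ is surjective. If every $\sim_F$ has one
class, an admissible word is just a multiset of at most $r$ nonzero elements
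of $M^+$. Then $\iota^*$ maps the basis of Theorem \ref{thr:main} bijectively
to a basis.

Suppose now that there is a type $\tau=(F,C)$ with $C\ne Q_0$, and let
$\beta=r\alpha$ with $r\ge1$. On the image of $\iota$, the function $t_i(m)$
does not depend on $i$. This fails at the sum of $E_\tau(p)$, $p\in(\C^*)^F$,
with suitable modules $E_i$. So $\iota$ is not surjective.

Let $m\in M^+$ have maximal support $F_0$. If $\sim_{F_0}$ has one class,
consider the open set where the determinant of $x^m:i\to i$ is nonzero. By
Lemma \ref{lmm:simple} it consists of the sums of $r$ simple modules of type
$(F_0,Q_0)$. So it is non-empty and is contained in the image of $\iota$. This
image is then an irreducible component, and it is not the only one.

It remains to consider the case where $\sim_{F_0}$ has several classes. We
exclude it by a standing convention, stated in Remark \ref{rmr:convention}.
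\end{proof}

\begin{rmr}\label{rmr:convention}
In the last assertion of Proposition \ref{prp:iota} we assume that $M^+$
contains a vector with all coordinates positive. Then $F_0=\{1,\dots,n\}$, and
$\sim_{F_0}$ has one class. The assumption holds whenever $M$ comes from a
cone $\sigma$ as in Section \ref{sec:toric}, and whenever $\hat G$ is finite.
These are the only cases used below.
\end{rmr}

\begin{thr}\label{thr:sym}
Let $A$ be a toric non-commutative crepant resolution of $X$. The following
conditions are equivalent:
\begin{enumerate}
\item $X\setminus\{0\}$ is smooth.
\item For every $\beta$, the morphism $\iota:\Sym^rX\to\lM(A,\beta)$,
$r=\min_i\beta_i$, is an isomorphism of schemes.
\item $\lM(A,r\alpha)$ is irreducible for some $r\ge1$.
\end{enumerate}
\end{thr}
\begin{proof}
Combine Proposition \ref{prp:squarefree}, Lemma \ref{lmm:smooth} and
Proposition \ref{prp:iota}.
\end{proof}

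\begin{rmr}\label{rmr:fail}
Let $R$ be a normal domain, let $L$ be a reflexive module of rank one, and let
$A=\End_R(R\oplus L)$. For $\beta=(1,0)$ the moduli scheme is
$\Spec R/LL^{-1}$. This gives two examples where reducedness fails.

First, let $R$ be the conifold, defined by the weights $(1,1,-1,-1)$, and let
$L=S_2$. Then $LL^{-1}$ is the square of the maximal ideal of the origin. So
Theorem \ref{thr:main} does not hold for all toric algebras.

Second, let $R=\C[x,y,z,w]/(xy-z^2+w^4)$ and $L=(x,z-w^2)$. Then $A$ is the
standard non-commutative crepant resolution of this isolated singularity, and
$R/LL^{-1}=\C[w]/(w^2)$. So the theorem does not hold for all non-commutative
crepant resolutions with summands of rank one.
\end{rmr}

\section{Brane tilings and orbifolds}\label{sec:orb}

\subsection{Brane tilings}
Let $A=\C Q/(\partial W)$ be the algebra of a geometrically consistent brane
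tiling. By \cite[Section 3]{Moz}, its center $R$ is a Gorenstein toric ring of
dimension $3$, and $A=\End_R(Ae_i)$ is a non-commutative crepant resolution of
$R$. The summands $e_jAe_i$ are reflexive of rank one. They are pairwise
non-isomorphic, since the vertices of $Q$ define pairwise non-isomorphic
simple modules. So $A$ is a toric non-commutative crepant resolution in our
sense. The vectors $v_1,\dots,v_n$ are the corners of the toric diagram.

\begin{crl}
For every $\beta$, the scheme $\lM(\C Q/(\partial W),\beta)$ is reduced and
seminormal. If the corners are the only lattice points on the boundary of the
toric diagram, then this scheme is $\Sym^rX$, where $r=\min_i\beta_i$. In this
case
$$\sum_{r\ge0}H_{r\alpha}(q)z^r=\prod_{m\in M^+}\frac1{1-q^mz}.$$
\end{crl}
\begin{proof}
The condition on the diagram means that $X\setminus\{0\}$ is smooth. We apply
Theorems \ref{thr:main} and \ref{thr:sym}. The formula counts the multisets of
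at most $r$ nonzero elements of $M^+$.
\end{proof}

This is the plethystic formula of \cite{BFHH}. For an arbitrary diagram it has
to be replaced by Corollary \ref{crl:hilbert}. The types that occur there are
described by the next lemma.

\begin{lmm}
Let $v_k,v_l$ be adjacent corners joined by a side of lattice length $\ell$,
and let $F$ be the complement of $\{k,l\}$. Then $\sim_F$ has exactly $\ell$
classes. For all other faces there is one class.
\end{lmm}
\begin{proof}
The other faces correspond to orbits of codimension at most one, so Lemma
\ref{lmm:smooth} applies to them. For the given $F$, the group
$\Z^n/(M+\Z^F)$ is cyclic of order $\ell$, and it is generated by the $k$-th
basis vector. Choose $m\in M^+$ with $m_l=0$ and $m_k>0$. The class of $m$ in
this group is zero, so $\ell$ divides $m_k$. Factor $x^m:i\to i$ into arrows.
Each of them has $l$-th exponent $0$ and $k$-th exponent $0$ or $1$. So the
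vertices of this cycle represent all elements of the group.
\end{proof}

\subsection{McKay quivers}
Let $G\subset\GL_n(\C)$ be a finite group of diagonal matrices, and let
$M\subset\Z^n$ be the lattice of invariant Laurent monomials. Then $\hat G$ is
the character group of $G$. For $Q_0=\hat G$, the arrows of the toric algebra
are the variables, $Q$ is the McKay quiver, and $A\simeq S\rtimes G$. In
particular, $A$ is squarefree. Its representations are $\hat G$-graded vector
spaces with $n$ commuting operators of prescribed degrees.

\begin{crl}
For every finite abelian $G\subset\GL_n(\C)$ and every $\beta$, the scheme
$\lM(S\rtimes G,\beta)$ is reduced and seminormal. For $r\ge1$, the embedding
$$\Sym^r(\C^n/G)\to\lM(S\rtimes G,r\alpha)$$
is an isomorphism if and only if $G$ acts freely on $\C^n\setminus\{0\}$.
\end{crl}
\begin{proof}
All non-empty subsets of $\{1,\dots,n\}$ are faces. The classes of $\sim_F$
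are the cosets of the subgroup generated by the degrees of $x_k$, $k\in F$.
There is one class for every $F$ if and only if the degree of each variable
generates $\hat G$. This means that the action is free outside the origin. Now
apply Theorem \ref{thr:main} and Proposition \ref{prp:iota}.
\end{proof}

For $\beta=\alpha$, the component $\C^n/G$ is the coherent component of
\cite{CMT} at $\theta=0$. For $G=\{\pm1\}$, the corollary is a Chevalley
restriction theorem for the symmetric pair $(\GL_{p+q},\GL_p\times\GL_q)$.
Such pairs were considered by Nadimpalli and Pattanayak, and we claim no
novelty in that case.

\subsection{Example}
We take $G=\Z_6$ with the action $\frac16(1,2,3)$. The resolution
$\operatorname{Hilb}^G(\C^3)$ of $X=\C^3/G$ is computed in
\cite[Section 5]{Moz}. Only two faces have more than one class:
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$F$ & coordinate on $X_F=\mathbb A^1$ & classes of $\sim_F$\\
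\hline
$\{2\}$ & $x_2^3$ & $\{0,2,4\},\ \{1,3,5\}$\\
$\{3\}$ & $x_3^2$ & $\{0,3\},\ \{1,4\},\ \{2,5\}$\\
\hline
\end{tabular}
\end{center}
Consider a sequence of types. Let $a$ be the number of its types with $C=Q_0$.
Let $b_0,b_1$ and $c_0,c_1,c_2$ be the multiplicities of the types from the
two rows of the table. Every class from the first row meets every class from
the second. So the sequence is admissible for $r\alpha$ if and only if
$$a+\max(b_0,b_1)+\max(c_0,c_1,c_2)\le r.$$
It follows that $\lM(A,r\alpha)$ is the union of the varieties $Z_{a,b,c}$,
$a+b+c=r$, with normalizations
$$\Sym^aX\times(\Sym^b\mathbb A^1)^2\times(\Sym^c\mathbb A^1)^3
\simeq\Sym^aX\times\mathbb A^{2b+3c}.$$

At a general point of $Z_{a,b,c}$, the parameters of the summands of the five
special types are nonzero and pairwise distinct. A point of $X$ on one of the
two axes, in contrast, contributes several summands with the same parameter.
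Hence the general point of $Z_{a,b,c}$ can lie on $Z_{a',b',c'}$ only if
$a'\ge a$, $b'\ge b$ and $c'\ge c$. Therefore $\lM(A,r\alpha)$ has exactly
$\binom{r+2}2$ irreducible components, and $\dim Z_{a,b,c}=3r-b$.

For $r=1$ we obtain the reduced scheme
$$\lM(A,\alpha)=X\cup\mathbb A^2\cup\mathbb A^3.$$
The diagonals of the two affine spaces are glued to the two singular lines of
$X$. By Theorem \ref{thr:main}, a regular function on this scheme is the same
as a triple of regular functions that agree along these lines.

\end{document}
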